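# Quantum Link Models of Any Spin from On-Site Bosonic Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Bose–Hubbard simulators of lattice quantum electrodynamics have been built for link spin $S=1/2$. The existing designs for $S=1$ need dipolar interactions, act at second order in the tunneling, and produce a distorted link operator. We show that one species of spinless bosons with only on-site interactions realizes the $(1+1)$D spin-$S$ $\mathrm U(1)$ quantum link model for every $S$, at first order in the tunneling and with the exact link operator. The simulator is a tilted chain with $2S$ atoms per site and tunneling over odd distances up to $4S-1$. Equivalently, it is a pair of sliding rows with tunneling only between facing sites. The mass, gauge coupling and $\theta$-angle are independently tunable. For the untruncated bosonic dynamics, we prove an error bound on local observables that is linear in the ratio of tunneling to tilt, polynomial in $S$ and time, and independent of the system size. Leakage from the gauge theory is quadratically small, up to logarithms. Untruncated lattice QED is reached with a filling logarithmic in the inverse error.

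## I. Introduction

Quantum link models (QLMs) replace the gauge field on each link by a spin $S$ while keeping gauge invariance exact [1]. The case $S=1/2$ has been realized in large optical superlattices [2,3]. Its electric energy is a constant, however, and the approach to quantum electrodynamics (QED) requires larger spins [4].

Osborne, Yang, McCulloch, Hauke and Halimeh [5] represented a spin-$S$ link by the even occupations of a bosonic site and worked out a simulator for $S=1$. Majcen *et al.* [6] extended it to $2+1$D. Both schemes need interactions between different sites, to be supplied by magnetic atoms. Their gauge coupling to matter arises at second order in the tunneling, and their link operator differs from the spin operator: for $S=1$, two matrix elements that should be equal have the ratio $\sqrt6$. Their accuracy is supported by perturbation theory and numerics. Other routes to $S>1/2$ use mixtures with spin-changing collisions [7], polar molecules [8], or interfaces in a ribbon of interacting qubits whose width grows with the field cutoff [9].

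For $S=1/2$, on-site interactions are enough. Sachdev, Sengupta and Girvin [10] showed that a resonantly tilted Mott insulator reduces to a constrained spin chain, which was later identified with the spin-$1/2$ QLM [11].

Here we show that this mapping is the first member of a family that covers every $S$. Each additional odd tunneling range opens exactly one more transition of the electric field. The table compares the result with Ref. [5].

| | Ref. [5] | This work |
|---|---|---|
| Explicit simulator | $S=1$ | every $S$ |
| Interactions | on-site and two further ranges | on-site only |
| Order in tunneling | second | first |
| Link operator | distorted | arbitrary, including the exact one |
| Bosonic sites per matter site | 2 | 1 |
| Tunneling | nearest neighbor | odd ranges up to $4S-1$, or sliding rows |
| Accuracy | numerical benchmarks | proved, uniformly in size |

We draw on several earlier ideas. The description of physical states as lattice paths is used in Ref. [9]. Resonant tunneling in tilted Bose–Hubbard models is studied in Refs. [10,12]. The Coulomb energy of ordered charges on a line is known to be a sum of squared displacements [13]. Our new step is to store those displacements in occupation numbers, so that a single on-site interaction supplies both the constraints and the electric energy.

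Section II gives the mapping and Sec. III the simulator. Section IV bounds the error of quench dynamics, and Sec. V bounds the leakage. We conclude in Sec. VI. The proofs are in Appendices A–D.

## II. The spin-$S$ gauge theory and its bosonic encoding

Take $N$ matter sites with occupations $\hat m_\ell=(\hat\sigma^z_\ell+1)/2$. Link $\ell$ joins sites $\ell$ and $\ell+1$ and carries the field $s_\ell\in\{-S,\dots,S\}$. In the particle–hole convention of Ref. [5], the target is

$$
\hat H_{\rm QLM}=\frac\kappa2\sum_{\ell=1}^{N-1}\big(\hat\sigma^-_\ell\hat u_\ell\hat\sigma^-_{\ell+1}+{\rm H.c.}\big)+\mu\sum_{\ell=1}^N\hat m_\ell+\sum_{\ell=1}^{N-1}\Big[\frac{g^2}2\hat s_\ell^2+(-1)^\ell\chi\,\hat s_\ell\Big].
\tag{1}
$$

Here $\chi=g^2\theta/2\pi$, and $\hat u=\sum_{s=-S}^{S-1}u_s|s+1\rangle\langle s|$ with arbitrary real $u_s$. The QLM proper has $u_s=\sqrt{1-s(s+1)/[S(S+1)]}$, and the truncated Schwinger model has $u_s=1$. The link operator of Ref. [5] is a third choice.

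Physical states obey Gauss's law,

$$
m_\ell+s_{\ell-1}+s_\ell=0 .
\tag{2}
$$

We fix the boundary fields $s_0=s_N$ to $0$ for integer $S$ and to $-1/2$ for half-integer $S$.

We encode a physical configuration on $N$ bosonic sites. To matter site $\ell$ we assign the bosonic site $j(\ell)$ and the occupation

$$
j(\ell)=\ell+(1-2m_\ell)(s_\ell-s_{\ell-1}),\qquad n_{j(\ell)}=2S+j(\ell)-\ell .
\tag{3}
$$

The assignment of sites thus depends on the configuration.

**Lemma 1.** *For every physical configuration, $\ell\mapsto j(\ell)$ is a permutation of $\{1,\dots,N\}$. The Fock state (3) has $2SN$ atoms, satisfies $0\le n_j\le4S$, and determines the configuration. Moreover, $m_\ell=n_{j(\ell)}\bmod2$.*

We call these Fock states *code words* and their span the *code space*. We write $\hat{\mathcal V}$ for the isometry from the physical sector onto the code space. The *label*

$$
\hat x_j=j+2S-\hat n_j
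\tag{4}
$$

tells which matter site is stored at site $j$.

For $S=1$, the initial states studied in Ref. [5] have the following bulk patterns.

| State | Occupations |
|---|---|
| Vacuum with zero field | $\dots2,2,2,2\dots$ |
| Charge-proliferated state | $\dots1,3,1,3\dots$ |
| Extreme vacuum | $\dots0,4,0,4\dots$ |
| One pair on the extreme vacuum | $\dots0,4,1,4,0,3,0,4\dots$ |

The chiral condensate $N^{-1}\sum_\ell m_\ell$ is the fraction of sites with odd occupation. The total flux $\sum_\ell(-1)^\ell s_\ell$ equals $\frac12(-1)^{2S}\sum_j(-1)^jn_j$ up to a constant.

## III. Cold-atom setup

### A. Tilted chain

Let $d$ run over $1,3,\dots,R$ with $R=4S-1$, and let $\gamma>0$. The simulator is the Bose–Hubbard model

$$
\begin{aligned}
\hat H_{\rm BHM}(t)={}&-\sum_d\sum_{i=1}^{N-d}\Big[J_d\,f_{i,d}(t)\,e^{i\varphi_d(t)}\,\hat b^\dagger_{i+d}\hat b_i+{\rm H.c.}\Big]\\
&+\frac U2\sum_j\hat n_j(\hat n_j-1)+\sum_j\Big[(-1)^j\frac\delta2-\gamma j\Big]\hat n_j .
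\end{aligned}
\tag{5}
$$

In the basic version, $f_{i,d}=1$. The envelopes are needed only in Sec. III B.

At fixed atom number, the second line of Eq. (5) equals $\hat H_0+\hat D$ up to a constant, where

$$
\hat H_0=\frac\gamma2\sum_j\hat x_j^2,\qquad
\hat D=\frac{U-\gamma}2\sum_j(\hat n_j-2S)^2+\frac\delta2\sum_j(-1)^j\hat n_j .
\tag{6}
$$

The labels of a code word are a permutation of $1,\dots,N$, so all code words have the same $\hat H_0$ energy.

A hop from $i$ to $i+d$ changes the labels $(x_i,x_{i+d})$ to $(x_i+1,x_{i+d}-1)$. It changes $\hat H_0$ by $\gamma(x_i-x_{i+d}+1)$. It is therefore resonant exactly when it exchanges two consecutive labels. We denote the resonant part of the hop by

$$
\hat K_{i,d}=\hat b^\dagger_{i+d}\hat b_i\,\mathbf 1[\hat x_{i+d}=\hat x_i+1].
$$

As $s$ runs over $-S,\dots,S-1$, the number $|4s+3|$ takes each value $1,3,\dots,R$ once. Let $s(d)$ solve $|4s+3|=d$, and let $\eta_d$ be the sign of $4s(d)+3$. We choose the parameters of the simulator so that

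$$
\boxed{
\begin{aligned}
\kappa\,u_{s(d)}&=-J_d\sqrt{(4S+1)^2-d^2}, & g^2&=4(U-\gamma),\\
\chi&=(-1)^{2S}\delta, & \varphi_d(t)&=-2\eta_d\,\tilde\mu\,t,
\end{aligned}}
\tag{7}
$$

where $\tilde\mu=\mu+g^2/8$. These relations can be solved for any target (1). We also define $\hat P=\sum_j(\hat n_j\bmod2)$.

**Theorem 1.** *For every $S$, each $\hat K_{i,d}$ and its adjoint preserve the code space. On that space, the bond $(i,i+d)$ acts only on link $\ell=i+(d-1)/2$, where it drives the transition $s(d)\leftrightarrow s(d)+1$. With the choice (7),*

$$
\Big[-\sum_{i,d}J_d\big(\hat K_{i,d}+\hat K_{i,d}^\dagger\big)+\hat D+\tilde\mu\hat P\Big]\hat{\mathcal V}=\hat{\mathcal V}\,\big(\hat H_{\rm QLM}+{\rm const}\big).
\tag{8}
$$

The term $\tilde\mu\hat P$ is not present in Eq. (5). It appears in the rotating frame that removes the phases $\varphi_d$ on the code space.

For $S=1/2$, Theorem 1 reduces to the mapping of Refs. [10,11]. For $S=1$, the exact QLM requires two atoms per site and

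$$
J_1=-\frac{\kappa}{2\sqrt6},\qquad J_3=-\frac\kappa4 .
$$

A static chain has $\tilde\mu=0$, that is, $\mu=-g^2/8$. This is the mass shift at which the untruncated lattice Schwinger model has a discrete chiral symmetry [14]. The static simulator therefore sits at the massless point without tuning, and the frequency of the phases sets the physical mass.

### B. Sliding rows

Tunneling over long distances can be replaced by transport, an idea used for fermionic processors in Ref. [15]. Place the even sites in one row of traps and the odd sites in a parallel row, with no tunneling along the rows. In alignment $a\in\{\pm1,\pm3,\dots,\pm R\}$, the even site $j$ faces the odd site $j+a$. The Hamiltonian is

$$
\hat H_{\rm rows}=-J(t)\sum_{j\ \rm even}\big(\hat b^\dagger_{j+a(t)}\hat b_j+{\rm H.c.}\big)+\Delta(t)\sum_{j\ \rm odd}\hat n_j+\frac U2\sum_j\hat n_j(\hat n_j-1).
\tag{9}
$$

It has no tilt, and all its controls are global. The parameter $\gamma=U-g^2/4$ now serves as a clock frequency.

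Cycle through the $4S$ alignments. For each one, move the rows for a time $4\pi/\gamma$ with $J=0$. Then apply a pulse of the same duration,

$$
J(t)=|J_{|a|}|\,f(t),\qquad f(t)=16S\sin^2(\gamma t'/4),
$$

where $t'$ is the time since the start of the pulse. The period is $T=32\pi S/\gamma$, and each bond $(i,i+d)$ is active once per period.

During a pulse, keep the bias $\Delta$ constant and arrange that

$$
\int_0^t\Delta(\tau)\,d\tau=-\big[\gamma a+\delta+2\,{\rm sgn}(a)\,\eta_{|a|}\tilde\mu\big]t+\arg J_{|a|}\pmod{2\pi}.
\tag{10}
$$

The bias during the preceding move fixes the offset.

Pass to the interaction picture of the terms linear in $\hat n_j$, in both Eq. (5) and Eq. (9). In both models, the hop from $j$ to $j+a$ then carries the phase (10). The two models therefore differ only by a unitary that is diagonal in the occupations.

The envelope of each bond satisfies

$$
\gamma T\in2\pi\mathbb Z,\qquad \frac1T\int_0^Tf_{i,d}(t)\,e^{ip\gamma t}\,dt=\delta_{p0}\quad\text{for all }p\in\mathbb Z .
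\tag{11}
$$

To see this, write $\sin^2(\gamma t'/4)=[1-\cos(\gamma t'/2)]/2$. Both $e^{ip\gamma t'}$ with $p\ne0$ and $e^{i(p\pm1/2)\gamma t'}$ integrate to zero over a pulse.

From now on we allow any piecewise continuous $T$-periodic envelopes that obey Eq. (11). This includes $f=1$ with $T=2\pi/\gamma$.

## IV. Quench dynamics

### A. Error bound

Let $\psi$ be any normalized physical state, possibly entangled, and let $\psi(t)=e^{-i\hat H_{\rm QLM}t}\psi$. Evolve $\hat{\mathcal V}\psi$ under the full Hamiltonian (5), with no cutoff on the occupations. Let $\Psi(t)$ be the result multiplied by $e^{-i\tilde\mu t\hat P}$. This last rotation does not affect measurements of the occupations.

For an interval $X$ of bosonic sites, define

$$
f_{\max}=\sup|f_{i,d}|,\qquad\Lambda=2f_{\max}\sum_d|J_d|,\qquad\omega=S|g^2|+|\mu|+|\chi|,
$$

$$
\rho=|X|+S^3(1+\Lambda t)^2,\qquad
\varepsilon=\Lambda T\,S\rho\,\big(1+\omega t+S\Lambda t\rho\big).
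\tag{12}
$$

Throughout, $C$ denotes absolute constants.

**Theorem 2.** *For all $S$, $N$ and $t\ge0$, and every bounded operator $\hat O$ supported on $X$,*

$$
\Big|\langle\Psi(t)|\hat O|\Psi(t)\rangle-\langle\psi(t)|\hat{\mathcal V}^\dagger\hat O\hat{\mathcal V}|\psi(t)\rangle\Big|\le C\,\|\hat O\|\,\varepsilon .
\tag{13}
$$

The scale $\Lambda$ does not grow with $S$ when $f=1$. Indeed, putting $d=2k+1$ in Eq. (7) gives

$$
\Lambda=|\kappa|\sum_{k=0}^{2S-1}\frac{|u_{s(2k+1)}|}{\sqrt{(2S-k)(2S+k+1)}}\le2|\kappa|\max_s|u_s| .
$$

For the sliding rows, $\Lambda$ is larger by the factor $16S$. In both cases, the error for a fixed target and time is $O(\kappa/\gamma)$, uniformly in $N$.

The theorem covers every local observable of the gauge theory. A gauge-invariant operator on $l$ consecutive matter sites and the links between them is represented by a bosonic operator on at most $l+4S$ sites, with no larger norm (Appendix D).

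### B. Approach to lattice QED

Take integer $S$ and $u_s=1$. Let $\psi_\infty(t)$ evolve under Eq. (1) with unbounded integer fields, which is the Kogut–Susskind Schwinger model.

**Corollary.** *Suppose that the initial state has $|s_\ell|\le S_0\le S$ on every link. For a bounded gauge-invariant observable $\hat O$ on $l$ consecutive matter sites and the links between them, the simulator reproduces $\langle\psi_\infty(t)|\hat O|\psi_\infty(t)\rangle$ to within*

$$
C\|\hat O\|\Big[\varepsilon+|\kappa|t\,\big(l+|\kappa|t+S\big)\,e^{S_0+2|\kappa|t-S}\Big],
\tag{14}
$$

*where $\varepsilon$ is evaluated at $|X|=l+4S$.*

An error $\epsilon_0<1$ is thus reached with

$$
2S=O\big(1+S_0+|\kappa|t+\ln(l/\epsilon_0)\big)
$$

atoms per site. The required ratio $\gamma/|\kappa|$ is $1/\epsilon_0$ times a polynomial in $S$, $l$, $|\kappa|t$ and $\omega t$. Neither resource depends on $N$.

Fast convergence of field truncations is known [16]. Our simulator inherits it because its matrix elements can be made exactly equal to one. Those of Ref. [5] deviate from one at order $s/S$.

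## V. Linear protection of the code space

The encoding solves Gauss's law, so the analogue of a gauge violation is an occupation pattern that cannot be decoded. To see why such patterns are rare, let

$$
\hat Q_\ell=\sum_j\mathbf 1[\hat x_j=\ell]
$$

count the sites with label $\ell\in\mathbb Z$. Resonant hops only exchange labels, so they conserve every $\hat Q_\ell$ on the whole Fock space. Moreover,

$$
\hat H_0=\frac\gamma2\sum_\ell\ell^2\,\hat Q_\ell .
$$

The interaction and the tilt together form a linear protection term, in the sense of Ref. [17], for these emergent charges. Any single hop that changes the charges is detuned from $\hat H_0$ resonance by a nonzero multiple of $\gamma$.

The charges alone do not characterize the code space. By Theorem 1, the restriction to odd ranges up to $R$ keeps the resonant dynamics inside it.

**Theorem 3.** *Let $\hat\Xi_X$ project onto the occupation patterns on $X$ that occur in no code word. If $0<\varepsilon\le1$, then*

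$$
\langle\Psi(t)|\hat\Xi_X|\Psi(t)\rangle\le C\,\varepsilon^2\ln^4(e/\varepsilon).
\tag{15}
$$

## VI. Conclusion and outlook

A single on-site interaction suffices to simulate the $(1+1)$D $\mathrm U(1)$ gauge theory with dynamical matter at any link spin. The simulator acts at first order in the tunneling, reproduces any prescribed link operator, and has an error bound independent of its length.

The price is either tunneling beyond nearest neighbors, with even ranges absent, or coherent transport of one row of traps. As in Ref. [5], a site holds up to $4S$ atoms. Our theorems concern the Hamiltonians (5) and (9), and do not include atom loss or excitation during transport. The constants are not optimized, so the bounds establish scaling and do not certify a particular experimental parameter set. We report no numerical benchmarks.

Two questions remain open. One is how to suppress higher-order resonances at times beyond the range of Eq. (13). The other is whether on-site interactions suffice at first order in higher dimensions, where the ordering of charges used here is unavailable.

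## Appendix A: Exact resonant Hamiltonian

### 1. Proof of Lemma 1

Define the heights $h_\ell=(-1)^\ell(2s_\ell+\frac12)$. Gauss's law gives

$$
v_\ell:=h_\ell-h_{\ell-1}=(-1)^\ell(1-2m_\ell)=\pm1 .
$$

Since $s_\ell\in S+\mathbb Z$, the condition $|s_\ell|\le S$ is equivalent to $|h_\ell|\le2S+\frac12$. Physical configurations are therefore exactly the walks with steps $\pm1$ in this strip that run from $h_0=(-1)^{2S}/2$ to $h_N=(-1)^Nh_0$.

We have $(h_\ell+h_{\ell-1})/2=(-1)^\ell(s_\ell-s_{\ell-1})$. Equation (3) then reads

$$
j(\ell)=\ell+v_\ell h_\ell-\tfrac12 .
\tag{A1}
$$

If step $\ell$ is the $k$th step in direction $v$, then $v(h_\ell-h_0)=2k-\ell$. Hence

$$
j(\ell)=2k+vh_0-\tfrac12,\qquad(-1)^{j(\ell)}=(-1)^{2S}v_\ell .
\tag{A2}
$$

In words, the up steps occupy one sublattice in order, and the down steps occupy the other in order.

The endpoints fix the numbers of up and down steps. So $j$ is injective, with the same image for all walks. The configuration with constant $s_\ell$ has $j(\ell)=\ell$, so this image is $\{1,\dots,N\}$. Summing Eq. (3) gives $2SN$ atoms.

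By Gauss's law,

$$
n_{j(\ell)}=\begin{cases}2(S+s_\ell),&m_\ell=0,\\2(S+s_{\ell-1})+1,&m_\ell=1.\end{cases}
$$

This proves the parity rule. The bound $0\le n_j\le4S$ follows from $|s_\ell-s_{\ell-1}|\le2S$. Finally, the labels determine $j(\ell)$, the parities determine $m_\ell$, and Gauss's law determines $s_\ell$. ∎

### 2. Proof of Theorem 1

*Transitions.* The first term of Eq. (1) acts on link $\ell$ only when $m_\ell=m_{\ell+1}$, that is, when $v_{\ell+1}=-v_\ell$. The walk then has a corner, with $h_{\ell-1}=h_{\ell+1}=y$. The transition flips the corner by exchanging the two steps.

By Eq. (A2), a flip exchanges $j(\ell)$ and $j(\ell+1)$ and changes no other $j$. By Eq. (A1),

$$
j(\ell)=\ell+\tfrac12+v_\ell y,\qquad j(\ell+1)=\ell+\tfrac12-v_\ell y .
\tag{A3}
$$

These two sites form a bond of odd length $d=2|y|$ centered at $\ell+\frac12$. Both positions of the corner lie in the strip exactly when $|y|+1\le2S+\frac12$, which is $d\le R$. Thus every allowed flip is a resonant hop on a bond of Eq. (5).

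Conversely, a resonant hop on a code word, in either direction, exchanges two labels $\ell$ and $\ell+1$. Their sites have opposite parity because $d$ is odd. By Eq. (A2), the two steps form a corner. By Eq. (A3) and $d\le R$, the flipped walk lies in the strip. So the hop is an allowed flip, and the code space is preserved.

If the flip connects the field values $s$ and $s+1$, then $y=(-1)^\ell(2s+\frac32)$ and $d=|4s+3|$. The hop $\hat K_{i,d}$ starts from $j(\ell)=i<j(\ell+1)$, so $v_\ell y<0$. It therefore moves the corner away from height zero. This raises $s_\ell$ if $\eta_d=+1$ and lowers it if $\eta_d=-1$. By Gauss's law, it changes $\sum_\ell m_\ell$ by $-2\eta_d$.

Before this hop, the occupations are $n_i=2S-(d-1)/2$ and $n_{i+d}=2S+(d-1)/2$. The matrix element is

$$
\sqrt{n_i(n_{i+d}+1)}=\tfrac12\sqrt{(4S+1)^2-d^2}.
$$

With Eq. (7), the tunneling terms in Eq. (8) reproduce $\kappa u_s/2$.

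*Diagonal terms.* Gauss's law gives $(s_\ell-s_{\ell-1})^2=2s_\ell^2+2s_{\ell-1}^2-m_\ell$. Hence

$$
\sum_j(n_j-2S)^2=4\sum_{\ell=1}^{N-1}s_\ell^2-\sum_\ell m_\ell+{\rm const}.
$$

From Eqs. (3) and (A2),

$$
\sum_j(-1)^j(n_j-2S)=(-1)^{2S}\sum_\ell(-1)^\ell(s_\ell-s_{\ell-1})=2(-1)^{2S}\sum_{\ell=1}^{N-1}(-1)^\ell s_\ell+{\rm const}.
$$

Thus $\hat D$ gives the electric and $\theta$ terms of Eq. (1), together with the mass $-g^2/8$. Since $\hat P=\sum_\ell m_\ell$ on code words, adding $\tilde\mu\hat P$ gives the mass $\mu$. ∎

## Appendix B: Locality of the bosonic dynamics

We need a locality estimate that is independent of $U$ and $\gamma$. We combine an occupation tail bound with a Lieb–Robinson bound for a truncated model, following the strategy of Ref. [18]. Hats are omitted from now on.

Work in the interaction picture of $H_0+D$. The Hamiltonian is a sum $H(\tau)=\sum_eH_e(\tau)$ over bonds $e=(i,i+d)$. Put

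$$
\lambda_e=f_{\max}|J_d|,\qquad n_e=n_i+n_{i+d},
$$

so that $\sum_{e\ni j}\lambda_e\le\Lambda$. Each $H_e$ has the form

$$
Z_e=b^\dagger_{i+d}b_i\,F(n_i,n_{i+d})+{\rm H.c.},
\tag{B1}
$$

with $|F|\le\lambda_e$. An operator of this form commutes with $n_e$. By Cauchy–Schwarz,

$$
|\langle Z_e\rangle|\le\sup|F|\,\langle n_e\rangle .
\tag{B2}
$$

Fix the final time $t$, and set

$$
z=1+\Lambda t,\qquad\xi=3Rz,\qquad\nu=4S+2 .
$$

Let $\Pi$ project onto the states with $2SN$ atoms and all $n_j\le\nu$. The sector with $2SN$ atoms is finite dimensional, so no domain questions arise. Write $\mathcal U(\tau,\tau_0)$ for the propagator of $H$.

**Lemma 2.** *Let $\Psi_0$ be a unit vector in the range of $\Pi$, and let $0\le\tau_0\le\tau\le t$. Then $\|e^{n_j/3}\,\mathcal U(\tau,\tau_0)\Psi_0\|\le e^{3\nu\xi}$ for every $j$.*

*Proof.* Define

$$
w_i(\tau)=\exp\!\Big[-\frac{|i-j|+3\Lambda R(\tau-\tau_0)}\xi\Big],\qquad
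\Theta(\tau)=e^{\sum_iw_in_i}\,\mathcal U(\tau,\tau_0)\Psi_0 .
$$

Conjugation by the exponential multiplies a hop from $i$ to $i'$ by $e^{w_{i'}-w_i}$. Only the anti-Hermitian part of the conjugated Hamiltonian changes the norm. Equation (B2) therefore gives

$$
\frac d{d\tau}\|\Theta\|^2\le2\sum_i\langle\Theta|n_i|\Theta\rangle\Big[\dot w_i+\sum_{e=\{i,i'\}}\lambda_e\,|\sinh(w_{i'}-w_i)|\Big].
$$

We have $|w_{i'}-w_i|\le1$ and $|w_{i'}-w_i|\le(e-1)(R/\xi)w_i$. Since $(e-1)\sinh1<3$, the bracket is at most zero.

Hence $\|\Theta(\tau)\|\le\|\Theta(\tau_0)\|\le e^{\nu(1+2\xi)}\le e^{3\nu\xi}$. The claim follows because $w_j\ge1/e>1/3$. ∎

Let $O$ be supported on $X$, conserve the atom number, and have $\|O\|\le1$. Put $O(\tau)=\mathcal U(t,\tau)^\dagger O\,\mathcal U(t,\tau)$.

**Lemma 3.** *There are nested intervals $Y_q\supset X$ with $|Y_q|\le C(q+1)\rho$, and cutoffs $M_q\ge2\nu$, for $q=0,1,\dots$, with the following property. Let $O_q(\tau)$ be defined like $O(\tau)$, but with the Hamiltonian*

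$$
\widetilde H=\sum_{e\subset Y_q}H_e\,\mathbf 1[n_e\le M_q].
$$

*Then $\|\Pi\,[O(\tau)-O_q(\tau)]\,\Pi\|\le Ce^{-q}$ for $0\le\tau\le t$.*

*Proof.* For an integer $M\ge1$, put $H_e^M=H_e\mathbf 1[n_e\le M]$, whose norm is at most $\lambda_eM$. Let $k=\lceil11zM\rceil$, and let $Y$ consist of the sites within distance $R(k+1)$ of $X$. Let $\widetilde O(\tau)$ be evolved with $\widetilde H=\sum_{e\subset Y}H_e^M$.

Take unit vectors $\Psi_1,\Psi_2$ in the range of $\Pi$, and evolve them with $H$ from time $\tau$. Duhamel's formula gives

$$
\langle\Psi_1|O(\tau)-\widetilde O(\tau)|\Psi_2\rangle=i\int_\tau^t\langle\Psi_1(\tau')|\,[H-\widetilde H,\widetilde O(\tau')]\,|\Psi_2(\tau')\rangle\,d\tau' .
$$

Two kinds of terms contribute to the commutator.

First, there are the terms $H_e-H_e^M$ on bonds that meet $Y$. Lemma 2 and Cauchy–Schwarz give $\|e^{n_e/6}\Psi_{1,2}(\tau')\|\le e^{3\nu\xi}$. Using $n\le5e^{n/12}$, we obtain

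$$
\|(H_e-H_e^M)\Psi_{1,2}(\tau')\|\le5\lambda_e\,e^{3\nu\xi-M/12}.
$$

Second, there are the terms $H_e^M$ on bonds that cross the boundary of $Y$. We use the Lieb–Robinson bound [19] in the following form. For a Hamiltonian with bounded, possibly time-dependent bond terms, and $Z$ supported away from $X$,

$$
\|[\widetilde O,Z]\|\le2\|Z\|\sum_{r\ge1}\frac{(2t)^r}{r!}\sum_{e_1,\dots,e_r}\ \prod_{\alpha=1}^r\sup\|H^M_{e_\alpha}\| .
$$

The inner sum runs over chains of overlapping bonds that join $X$ to the support of $Z$. It is at most $|X|(2\Lambda M)^r/2$. For a boundary bond it vanishes unless $r\ge k$. Therefore

$$
\|[\widetilde O,H_e^M]\|\le\lambda_eM|X|\,e^{4e\Lambda Mt-k}\le\lambda_eM|X|\,e^{-M}.
$$

The $\lambda_e$ of the bonds meeting $Y$ sum to at most $\Lambda|Y|$. Adding the two contributions gives

$$
\|\Pi\,[O(\tau)-\widetilde O(\tau)]\,\Pi\|\le11\,z\,|X|\,|Y|\,e^{3\nu\xi-M/12}.
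\tag{B3}
$$

Now choose $M_q=\lceil36\nu\xi+36\ln\rho+24q\rceil$. Since $S^3z^2\le\rho$ and $Sz\le\sqrt{2\rho}$,

$$
|Y_q|\le|X|+CSz\,(S^2z+\ln\rho+q+1)\le C(q+1)\rho .
$$

Also $z\le8\rho$ and $|X|\le\rho$. The right side of Eq. (B3) is thus at most $C(q+1)e^{-2q}\le Ce^{-q}$. ∎

Say that $Z=\sum_eZ_e$ has *strength* $\zeta$ if each $Z_e$ has the form (B1), with $|F|\le\zeta\lambda_e$ whenever $n_e\le2\nu$.

**Lemma 4.** *If $Z$ and $Z'$ have strengths $\zeta$ and $\zeta'$, then in every normalized code state*

$$
|\langle[Z,O(\tau)]\rangle|\le C\zeta S\Lambda\rho,\qquad
|\langle[Z',[Z,O(\tau)]]\rangle|\le C\zeta\zeta'(S\Lambda\rho)^2 .
$$

*Proof.* Code words have $n_j\le4S$, so at most two bond operators leave them in the range of $\Pi$. On that range, $Z_e$ has norm at most $2\nu\zeta\lambda_e\le16S\zeta\lambda_e$.

We may therefore substitute the series $O_0+\sum_{q\ge1}(O_q-O_{q-1})$ for $O(\tau)$. Its $q$th term is supported on $Y_q$, and its norm between two projectors $\Pi$ is at most $Ce^{-q}$.

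Only bonds within distance $R$ of $Y_q$ contribute to the commutators of this term. Their $\lambda_e$ sum to at most $C(q+1)\Lambda\rho$. Summing $e^{-q}(q+1)$ and $e^{-q}(q+1)^2$ over $q$ proves the two bounds. ∎

## Appendix C: Control of the off-resonant terms

We remove the oscillating terms by integration by parts, as in Ref. [20], and use Appendix B to avoid factors of $N$.

Let $K_{e,p}=b^\dagger_{i+d}b_i\,\mathbf 1[x_i-x_{i+d}+1=p]$. Then

$$
H(\tau)=-\sum_{e,p}J_d\,f_e(\tau)\,e^{ip\gamma\tau}\,e^{i\omega_{e,p}\tau}K_{e,p}+{\rm H.c.},
$$

$$
\omega_{e,p}=\frac{g^2}4(d+p)-(-1)^i\delta-2\eta_d\tilde\mu .
$$

Here $d+p=n_{i+d}-n_i+1$, so $|\omega_{e,p}|\le C\omega$ whenever $n_e\le2\nu$. The resonant part is

$$
H_{\rm res}(\tau)=-\sum_eJ_d\,e^{i\omega_{e,0}\tau}K_{e,0}+{\rm H.c.}
$$

Let $\Phi(\tau)$ evolve under $H_{\rm res}$ from $\mathcal V\psi$. By Theorem 1, it stays in the code space. There, $\omega_{e,0}$ is the change of $D+\tilde\mu P$ in the hop. Equation (8) therefore gives, up to a phase,

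$$
e^{-i(H_0+D+\tilde\mu P)t}\,\Phi(t)=\mathcal V\psi(t).
\tag{C1}
$$

The same unitary maps $\mathcal U(t,0)\mathcal V\psi$ to $\Psi(t)$. It is a product of on-site unitaries, so it can be absorbed into $O$ without changing the support or the norm. Both states have a definite atom number, so we may also replace $O$ by its number-conserving part. We normalize to $\|O\|\le1$.

Define

$$
G_{e,p}(\tau)=\int_0^\tau\big[f_e(\tau')e^{ip\gamma\tau'}-\delta_{p0}\big]\,d\tau' .
$$

By Eq. (11), this function is $T$-periodic, and $|G_{e,p}|\le2Tf_{\max}$. Put

$$
A=-\sum_{e,p}J_dG_{e,p}\,e^{i\omega_{e,p}\tau}K_{e,p}+{\rm H.c.},\qquad
B=\sum_{e,p}i\omega_{e,p}J_dG_{e,p}\,e^{i\omega_{e,p}\tau}K_{e,p}+{\rm H.c.}
$$

Then

$$
H-H_{\rm res}=\dot A+B,\qquad A(0)=0 .
\tag{C2}
$$

The operators $H$, $H_{\rm res}$, $A$ and $B$ have strengths $1$, $1$, $2T$ and $C\omega T$, respectively.

### 1. Proof of Theorem 2

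Let $E(\tau)=\langle\Phi(\tau)|O(\tau)|\Phi(\tau)\rangle$. Then $E(0)$ is the expectation value in the simulator, and $E(t)$ is the one in the gauge theory.

Since $\dot O(\tau)=-i[H,O(\tau)]$, we have $\dot E=-i\langle[\dot A+B,O(\tau)]\rangle$, where expectation values are taken in $\Phi(\tau)$. In addition,

$$
\frac d{d\tau}\langle[A,O(\tau)]\rangle=\langle[\dot A,O(\tau)]\rangle+i\langle[H_{\rm res},[A,O(\tau)]]\rangle-i\langle[A,[H,O(\tau)]]\rangle .
$$

Eliminating $\dot A$ and integrating gives

$$
\begin{aligned}
|E(t)-E(0)|\le{}&|\langle[A(t),O]\rangle|+\int_0^t\Big(|\langle[B,O(\tau)]\rangle|\\
&+|\langle[H_{\rm res},[A,O(\tau)]]\rangle|+|\langle[A,[H,O(\tau)]]\rangle|\Big)\,d\tau .
\end{aligned}
$$

By Lemma 4, the right side is at most

$$
CT\big[S\Lambda\rho+\omega t\,S\Lambda\rho+t\,(S\Lambda\rho)^2\big]=C\varepsilon .\qquad∎
$$

### 2. Proof of Theorem 3

The projector $\Xi_X$ is diagonal, so it is unaffected by the change of frame. Apply Lemma 3 to $O=\Xi_X$, and let $\widetilde{\mathcal U}$ be the propagator of $\widetilde H$. The leakage probability is at most

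$$
\|\Xi_X\,\widetilde{\mathcal U}(t,0)\mathcal V\psi\|^2+Ce^{-q}.
$$

Let $\widetilde H_{\rm res}$, $\widetilde A$ and $\widetilde B$ contain only the bonds inside $Y_q$. Let $\widetilde\Phi(\tau)$ evolve under $\widetilde H_{\rm res}$ from $\mathcal V\psi$. Theorem 1 holds bond by bond, so $\widetilde\Phi$ is a code state and $\Xi_X\widetilde\Phi=0$.

The cutoff $M_q\ge2\nu$ has no effect on the range of $\Pi$. Differentiate $\widetilde{\mathcal U}(t,\tau)\widetilde\Phi(\tau)$, use Eq. (C2), and integrate by parts. This gives

$$
\begin{aligned}
\|\widetilde{\mathcal U}(t,0)\mathcal V\psi-\widetilde\Phi(t)\|
&\le\|\widetilde A\widetilde\Phi(t)\|+\int_0^t\Big(\|\widetilde B\widetilde\Phi\|+\|\widetilde H\widetilde A\widetilde\Phi\|+\|\widetilde A\widetilde H_{\rm res}\widetilde\Phi\|\Big)d\tau\\
&\le C\,TS\Lambda|Y_q|\,\big(1+\omega t+S\Lambda t|Y_q|\big)\le C(q+1)^2\varepsilon .
\end{aligned}
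$$

The leakage is therefore at most $C(q+1)^4\varepsilon^2+Ce^{-q}$. Choosing $q=\lceil2\ln(1/\varepsilon)\rceil$ proves Eq. (15). ∎

## Appendix D: Comparison with lattice QED

### 1. Local observables

Let $O$ be gauge invariant and act on the matter sites $\ell_1,\dots,\ell_2$ and the links between them. On physical states, $O$ is block diagonal. Each block acts on the walks between fixed heights $h_{\ell_1-1}$ and $h_{\ell_2}$.

The labels $\ell_1,\dots,\ell_2$ always lie in $X=[\ell_1-2S,\ell_2+2S]\cap[1,N]$. The occupations on $X$ determine this piece of the walk, including its end heights. By Eq. (A2), changing the piece permutes its labels among a fixed set of sites and leaves all other occupations unchanged.

Group the restrictions of code words to $X$ by the two end heights and by the occupations of the remaining sites of $X$. Each group is in bijection with the basis of one block of $O$. Define $O_X$ to act as that block on each group, and as zero on all other patterns. Then $\|O_X\|\le\|O\|$ and $O_X\mathcal V=\mathcal VO$.

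### 2. Proof of the Corollary

Let $H_\infty$ be the untruncated Hamiltonian. Let $H_S$ act on the same space, with the link operator $\sum_{s=-S}^{S-1}|s+1\rangle\langle s|$. Starting from $\psi$, it generates the spin-$S$ dynamics. Theorem 2 and the construction above, applied to the restriction of $O$ to $|s_\ell|\le S$, give the first term of Eq. (14). It remains to compare $H_S$ with $H_\infty$.

Only one term of $H_\infty$ changes $s_\ell$, and it does so by one unit. The argument of Lemma 2, with the weights $e^{\pm s_\ell}$, gives $\|e^{\pm s_\ell}\psi_\infty(\tau)\|\le e^{S_0+|\kappa|\tau\sinh1}$. Hence

$$
\big\|\mathbf 1[|s_\ell|\ge S]\,\psi_\infty(\tau)\big\|\le2e^{S_0+2|\kappa|t-S}\qquad(0\le\tau\le t).
\tag{D1}
$$

Write $H_\infty-H_S=\sum_\ell W_\ell$. Each $W_\ell$ is Hermitian, has norm at most $|\kappa|$, and vanishes on states with $|s_\ell|<S$. By Duhamel's formula, the difference of the expectation values is at most

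$$
\sum_\ell\int_0^t\big|\langle\psi_\infty(\tau)|\,[W_\ell,O_S(t-\tau)]\,|\psi_\infty(\tau)\rangle\big|\,d\tau ,
$$

where $O_S$ evolves under $H_S$.

In the interaction picture of the on-site terms, $H_S$ consists of nearest-neighbor terms of norm at most $|\kappa|$. The Lieb–Robinson bound then limits each integrand by $C|\kappa|\,l\,\|O\|\,e^{C|\kappa|t-r}$, where $r$ is the distance from link $\ell$ to the support of $O$.

Use this bound for $r>C|\kappa|t+S$. Use Eq. (D1) for the remaining links, of which there are at most $C(l+|\kappa|t+S)$. The sum is the second term of Eq. (14). ∎
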